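# Hecke symmetries with prescribed Hilbert series

Claude

*Autonomous unpublished manuscript*

## Introduction

A Hecke symmetry with parameter $q\ne0$ on a finite dimensional complex vector space $V$ is a solution $R\in\operatorname{End}(V\otimes V)$ of the braid equation for which $(R-q)(R+1)=0$. Following Skryabin [16–18], we do not require $R$ to be closed. The symmetry defines two quadratic algebras $\mathbb S(V,R)$ and $\Lambda(V,R)$, which are the symmetric and exterior algebras when $R$ is the flip. Gurevich [7] found that their Hilbert series $H_{\mathbb S}$ and $H_\Lambda$ need not be the classical ones. The problem of describing all series that occur goes back to his paper. It is the numerical part of the question, considered in [18], of which graded algebras come from Hecke symmetries.

A necessary condition is known. Call a rational function *totally positive* if it equals $f_0(t)/f_1(-t)$, where $f_0,f_1\in\mathbb Q[t]$ have constant term 1 and only negative real roots. Hai [8] and Davydov [2] proved that $H_\Lambda$ is totally positive when $q=1$ or $q$ is not a root of unity. Skryabin [17, Th. 3.8] proved this for arbitrary $q$ under the *1-dimensional source condition*. That condition, recalled in section 1, holds automatically in the case treated by Hai and Davydov.

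Much less is known about existence. The usual constructions produce linear and quadratic factors, multiply them by means of Hecke sums, and for $q=1$ combine them by tensor operations. In all published examples known to us the zeros and poles of a totally positive $H_\Lambda$ lie in a compositum of quadratic fields.

Replacing $V$ by $V\otimes\mathbb C^w$ and $R$ by $R\otimes\operatorname{Id}$ changes $H_\Lambda(t)$ to $H_\Lambda(wt)$. This only replaces the representations of the Hecke algebras by their multiples. We show that, up to this rescaling, total positivity is also sufficient.

**Theorem 5.2.** *Let $f_0,f_1\in\mathbb Q[t]$ have constant term 1 and only negative real roots. For every root of unity $q$ of sufficiently large order there exist an integer $w>0$ and a Hecke symmetry with parameter $q$, satisfying the 1-dimensional source condition, such that*
$$H_\Lambda(t)=\frac{f_0(wt)}{f_1(-wt)},\qquad H_{\mathbb S}(t)=\frac{f_1(wt)}{f_0(-wt)}.$$

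Thus the Hilbert series of Hecke symmetries satisfying the source condition are, up to rescaling, exactly the totally positive functions (Corollary 5.3). The series is obtained with no additional factors.

The theorem follows from a statement which includes $q=1$. Roughly, a polynomial $f$ is called *$q$-realizable* if some $f(wt)$ is the series $H_\Lambda$ of a symmetry with parameter $q$. The precise definition is in section 1.

**Theorem 5.1.** *For each $n$ there is a constant $C_n>1$ with the following property. Let $q$ be a root of unity of order $r\ge1$, and let $f=\prod_{i=1}^n(1+s_it)\in\mathbb Q[t]$, where $s_i>0$. If $(s_i/s_{i+1})^r\ge C_n$ for all $i<n$, then $f$ is $q$-realizable.*

In particular, every totally real number field is generated by a root of an irreducible polynomial which is the series $H_\Lambda$ of an involutive symmetry. For *unitary* involutive symmetries, by contrast, all zeros and poles are rational, as was shown by Lechner, Pennig and Wood [11].

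The main new construction extracts roots from a Hilbert series.

**Theorem 3.4.** *Let $q$ have order $r\ge2$, and let $f=\prod_{i=1}^n(1+s_it)\in\mathbb Q[t]$, where $s_i>0$. If $\prod_{i=1}^n(1+s_i^rt)$ is $1$-realizable, then $f$ is $q$-realizable.*

Its proof uses the finiteness of quantum $GL_n$ over its Frobenius quotient. This first gives a solution of the braid equation on a matrix of vector spaces. A suitable projective module then converts it to a solution on a single space. That module is modelled on the regular object of a finite tensor category [5], and the conversion resembles the realization of integral fusion categories on spin chains by Evans and Jones [6].

In section 2 we pass in the opposite direction, from a root of unity to $q=1$. This step is the Hecke algebra form of Lusztig's splitting of the quantum Frobenius map [13, Ch. 35] and of the contraction of Littelmann [12] and McGerty [15]. We prove what we need directly. In section 4 contraction is combined with the method of Hilbert [9] and Kamke [10] for Waring's problem. The result is an open set of polynomials all of whose rational points are realizable. Section 5 enlarges this set by applying both constructions once more.

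The results have two limitations. Hai [8] conjectured that every monic reciprocal integer polynomial with negative roots is exactly the series $H_\Lambda$ of an even symmetry. Rescaling destroys evenness, and that conjecture is not settled here. Also, the parameter in Theorem 5.2 depends on the series, and our method says nothing when $q$ has infinite order.

**Question.** *Does Theorem 5.2 hold with $q=1$ for all $f_0,f_1$? For transcendental $q$, can $H_\Lambda$ have an irreducible factor of degree greater than $2$?*

## 1. Antisymmetrizers and elementary constructions

Let $\mathcal H_k$ be the Hecke algebra of the symmetric group $\mathfrak S_k$ with parameter $q$. We write $T_1,\dots,T_{k-1}$ for its generators, $T_\sigma$ for its standard basis, and $\ell(\sigma)$ for the length of $\sigma$. A Hecke symmetry makes $V^{\otimes k}$ an $\mathcal H_k$-module. The homogeneous components of the two quadratic algebras are
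$$\mathbb S_k=V^{\otimes k}\Big/\sum_i\operatorname{Im}(T_i-q),\qquad \Lambda_k=V^{\otimes k}\Big/\sum_i\operatorname{Ker}(T_i-q).$$
The *1-dimensional source condition* [16] requires every indecomposable summand of every $V^{\otimes k}$ to be a summand of a module induced from a 1-dimensional representation of a parabolic subalgebra. We call it simply the source condition.

Put $\widetilde T_\sigma=(-q)^{-\ell(\sigma)}T_\sigma$. For a composition $\lambda$ of $k$, with zero parts allowed, let $\mathfrak S_\lambda$ be its Young subgroup. When $\mathfrak S_\mu\subset\mathfrak S_\lambda$, put
$$y_\lambda=\sum_{\sigma\in\mathfrak S_\lambda}\widetilde T_\sigma,\qquad y_{\lambda/\mu}=\sum_d\widetilde T_d,$$
where $d$ runs over the shortest representatives of the cosets $d\mathfrak S_\mu$ in $\mathfrak S_\lambda$. We abbreviate $y_{(k)}$ to $y_k$. These elements differ from the antisymmetrizers of [18, section 1] by powers of $q$. Additivity of lengths gives
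$$y_{\lambda/\mu}\,y_{\mu/\nu}=y_{\lambda/\nu},\qquad y_\lambda=y_{\lambda/\mu}\,y_\mu\in y_\mu\mathcal H_k. \tag{1.1}$$

An element $u$ of an $\mathcal H_k$-module will be called *$\lambda$-alternating* if $T_iu=-u$ whenever $(i,i+1)\in\mathfrak S_\lambda$. Every element in the image of $y_\lambda$ has this property. On a $\lambda$-alternating element $y_{\lambda/\mu}$ acts as the scalar $\sum_dq^{-\ell(d)}$. For $\lambda=(a+b)$ and $\mu=(a,b)$ this is the Gaussian binomial coefficient at $q^{-1}$, which we denote by $\left[{a+b\atop a}\right]$.

We will need a third family of spaces and its generating series:
$$B_k=y_kV^{\otimes k},\qquad H_B(t)=\sum_k(\dim B_k)\,t^k.$$
For $q=1$ the space $B_k$ consists of all $(k)$-alternating tensors and is isomorphic to $\Lambda_k$. At other roots of unity $H_B$ and $H_\Lambda$ may differ. For the scalar symmetries on $\mathbb C^a$, with $q$ of order $r\ge2$, we have
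$$H_B=1+at\quad\text{if }R=q,\qquad H_B=1+at+\dots+(at)^{r-1}\quad\text{if }R=-1. \tag{1.2}$$
Indeed, in the second case $y_k$ acts as the Gaussian factorial of $k$.

The *Hecke sum* of symmetries $R_1,R_2$ on $V_1,V_2$ with the same parameter is the symmetry $R$ on $V_1\oplus V_2$ which extends them by
$$R(v_1\otimes v_2)=v_2\otimes v_1,\qquad R(v_2\otimes v_1)=q\,v_1\otimes v_2+(q-1)\,v_2\otimes v_1.$$
This is Gurevich's gluing [7].

**Lemma 1.1.** *The following operations preserve the source condition.*

(i) *Passing to $R\otimes\operatorname{Id}$ on $V\otimes\mathbb C^w$. This replaces $t$ by $wt$ in $H_{\mathbb S}$, $H_\Lambda$ and $H_B$.*

(ii) *Taking Hecke sums. Each of the three series is multiplicative. More precisely, the part of $B_k$ involving $j$ factors from $V_1$ has dimension $\dim B_j(V_1)\cdot\dim B_{k-j}(V_2)$.*

(iii) *Passing to $-qR^{-1}=q-1-R$. If $q\ne-1$, this interchanges $\mathbb S$ and $\Lambda$.*

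*Proof.* In (i) the module $V^{\otimes k}$ is replaced by the sum of $w^k$ copies of itself.

In (ii) the mixed relations are $v_2v_1=qv_1v_2$ in $\mathbb S$ and $v_2v_1=-v_1v_2$ in $\Lambda$. Both algebras are therefore twisted tensor products. The part of $V^{\otimes k}$ with $j$ factors from $V_1$ is induced from the module $M=V_1^{\otimes j}\otimes V_2^{\otimes(k-j)}$ over a parabolic subalgebra. This gives the source condition. The image of $y_k$ on this part is $y_{(k)/(j,k-j)}\,y_{(j,k-j)}M$, and $y_{(k)/(j,k-j)}$ is injective on $M$.

In (iii) the action is twisted by an automorphism of $\mathcal H_k$ preserving all parabolic subalgebras. For $q\neq-1$ the two eigenspaces of $R$ are interchanged. ∎

**Definition.** A polynomial $f\in\mathbb Q[t]$ with $f(0)=1$ is *$q$-realizable* if there are an integer $w>0$ and a Hecke symmetry with parameter $q$, satisfying the source condition, for which
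$$H_\Lambda(t)=H_B(t)=f(wt),\qquad H_{\mathbb S}(t)=1/f(-wt).$$

By Lemma 1.1 we may replace $w$ by any multiple. Hence realizability is unaffected by a substitution $t\mapsto ct$ with $0<c\in\mathbb Q$, and products of $q$-realizable polynomials are $q$-realizable. The scalar symmetry $R=q$ realizes $1+ct$.

We write $\operatorname{ch}Y$ for the formal character of a representation $Y$. The symbols $e_k$ and $p_k$ denote the elementary symmetric functions and the power sums.

**Lemma 1.2.** *Let $R$ be an involutive symmetry on $W$ with $H_\Lambda=\prod_{i=1}^n(1+\alpha_it)$, where some $\alpha_i$ may be zero. There is a linear monoidal functor $F$ from polynomial representations of $GL_n$ to vector spaces which sends $\mathbb C^n$ to $W$ and the flip to $R$. It satisfies*
$$\dim F(Y)=(\operatorname{ch}Y)(\alpha_1,\dots,\alpha_n).$$
*If $W$ is graded and $R$ preserves degrees, then $F$ takes values in graded spaces, and the same statement holds for graded dimensions.*

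*Proof.* By Schur–Weyl duality, the endomorphism algebra of $(\mathbb C^n)^{\otimes k}$ is $\mathbb C\mathfrak S_k$ for $k\le n$, and its quotient by the ideal generated by $y_{n+1}$ for $k>n$. Since $B_{n+1}=0$, this algebra acts on $W^{\otimes k}$. This defines $F$ on tensor powers, and it extends to their direct summands and to direct sums. The map $Y\mapsto\dim F(Y)$ is a ring homomorphism on $\mathbb Z[e_1,\dots,e_n]$. It sends $e_k$ to $\dim B_k=e_k(\alpha)$. The graded case is the same. ∎

The functor $F$ is exact because its domain is semisimple. Applying it to symmetric powers gives $H_{\mathbb S}(t)=1/H_\Lambda(-t)$. So for $q=1$ only the condition on $H_\Lambda$ in the definition needs to be checked. By the theorem of Hai and Davydov, all roots of a $1$-realizable polynomial are negative real numbers.

## 2. Contraction to involutive symmetries

In this section $q$ has order $r\ge2$. The product formula for Gaussian coefficients gives
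$$\left[{r+j\atop r}\right]=1\quad(0\le j<r),\qquad\left[{kr\atop r}\right]=k\quad(k\ge1). \tag{2.1}$$
In $\mathcal H_{3r}$ put $E_1=y_{(2r,r)/(r,r,r)}$ and $E_2=y_{(r,2r)/(r,r,r)}$.

**Lemma 2.1.** *In every $\mathcal H_{3r}$-module we have*
$$\begin{aligned}E_1E_2u&=u+y_{(3r)/(2r,r)}u&&\text{if $u$ is $(2r,r)$-alternating},\\ E_2E_1u&=u+y_{(3r)/(r,2r)}u&&\text{if $u$ is $(r,2r)$-alternating}.\end{aligned}$$

*Proof.* The automorphism $T_i\mapsto T_{3r-i}$ interchanges the two assertions, so we prove the first. Write $[a]=\{1,\dots,a\}$. For $X\subset[3r]$ of cardinality $2r$ let $d_X$ be the $(2r,r)$-shuffle with $d_X[2r]=X$, and put $u_X=\widetilde T_{d_X}u$. Then
$$y_{(3r)/(2r,r)}u=\sum_Xu_X,\qquad E_2u=\sum_{X\supset[r]}u_X.$$

Fix $Z\subset[3r]\smallsetminus[2r]$ of cardinality $r-j$, where $0\le j\le r$. Consider the sets $X$ with $X\smallsetminus[2r]=Z$. One of them is $X_0=[r+j]\cup Z$. For each of these sets $d_X=d\,d_{X_0}$, where $d\in\mathfrak S_{2r}$ is the $(r+j,r-j)$-shuffle with $d[r+j]=X\cap[2r]$. The lengths add, since $\ell(d_X)$ counts the pairs $x>x'$ with $x\in X$ and $x'\notin X$. With $\mu=(r+j,r-j,r)$ and $\nu=(r,j,r-j,r)$ we get
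$$\sum_{X\smallsetminus[2r]=Z}u_X=y_{(2r,r)/\mu}\,u_{X_0},\qquad\sum_{\substack{X\smallsetminus[2r]=Z\\X\supset[r]}}u_X=y_{(r,r,r)/\nu}\,u_{X_0}.$$
The permutation $d_{X_0}$ fixes $[r+j]$ pointwise. Hence $T_iu_{X_0}=-u_{X_0}$ for $i<r+j$, and (1.1) gives
$$E_1\,y_{(r,r,r)/\nu}\,u_{X_0}=y_{(2r,r)/\mu}\,y_{\mu/\nu}\,u_{X_0}=\left[{r+j\atop r}\right]\sum_{X\smallsetminus[2r]=Z}u_X.$$
By (2.1) the coefficient is 1 unless $Z$ is empty. In that case it is 2, and the sum has the single term $u$. It remains to sum over $Z$. ∎

**Lemma 2.2.** *Let $R$ be a Hecke symmetry with parameter $q$, and put $W=B_r$. Then $R'=1-y_{(2r)/(r,r)}$ is an involutive symmetry on $W$. Its space of alternating tensors in $W^{\otimes k}$ is $B_{kr}$. So, if $R$ has $H_B=\sum h_kt^k$, then $R'$ has $H_\Lambda=\sum h_{kr}t^k$.*

*Proof.* By (1.1) the element $E=y_{(2r)/(r,r)}$ maps $W\otimes W$ onto its subspace $B_{2r}$. By (2.1) it acts on $B_{2r}$ as 2. Thus $E^2=2E$ on $W\otimes W$, and $R'$ is an involution whose $(-1)$-eigenspace is $B_{2r}$.

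For $v\in W^{\otimes3}$ apply Lemma 2.1 to $E_1v$ and to $E_2v$. We obtain
$$(E_1E_2E_1-E_1)v=y_{(3r)/(r,r,r)}v=(E_2E_1E_2-E_2)v.$$
Since $E^2=2E$, this is equivalent to the braid equation for $1-E$.

The alternating tensors for $R'$ form the space
$$A=\bigcap_iW^{\otimes(i-1)}\otimes B_{2r}\otimes W^{\otimes(k-i-1)}.$$
It contains $B_{kr}$, and its elements are $(kr)$-alternating for $R$. Hence $y_{(kr)/(r,\dots,r)}$ acts on $A$ as $\prod_{j=1}^k\left[{jr\atop r}\right]=k!$. This element maps $W^{\otimes k}$ into $B_{kr}$, so $A=B_{kr}$. ∎

We also need the coefficients in a different residue class modulo $r$.

**Proposition 2.3.** *Suppose that a Hecke symmetry with parameter $q$ has a polynomial series $H_B=\sum h_kt^k$ with $h_{r-1}\ne0$. Then the polynomial*
$$f=h_{r-1}^{-1}\sum_{k\ge0}h_{kr+r-1}\,t^k$$
*is $1$-realizable.*

*Proof.* Take the Hecke sum with the 1-dimensional symmetry $R=q$, and grade all tensors by the number of factors from the added line. Lemmas 1.1 and 2.2 give a graded involutive symmetry whose graded series $H_\Lambda$ is
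$$\sum_{k\ge0}(h_{kr}+z\,h_{kr-1})\,t^k=\prod_{i=0}^n\bigl(1+\alpha_i(z)\,t\bigr).$$
Here $h_{-1}=0$, the integer $n\ge1$ is large enough, and we regard $z$ as a positive real number. Write $f=\prod_{i=1}^n(1+\beta_it)$, with zeros allowed among the $\beta_i$. As $z\to\infty$,
$$z^{-1}\prod_{i=0}^n\bigl(t+\alpha_i(z)\bigr)\longrightarrow h_{r-1}\prod_{i=1}^n(t+\beta_i).$$
We may therefore number the roots so that $\alpha_i(z)\to\beta_i$ for $i\ge1$. The formula for their sum then gives $\alpha_0(z)/z\to h_{r-1}$.

Let $F$ be the functor of Lemma 1.2 for $GL_{n+1}$, and put $Y=\bigwedge^2\mathbb C^{n+1}$. The space $F(Y)$ has components $X_0,X_1$ in degrees 0 and 1 only. So $X_1^{\otimes k}$ is the whole degree $k$ component of $F(Y)^{\otimes k}$. The image under $F$ of the flip of $Y\otimes Y$ therefore restricts to an involutive symmetry on $X_1$. Its alternating $k$-tensors form the degree $k$ component of $F(\bigwedge^kY)$, and there are no components of higher degree. Their space has dimension
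$$\lim_{z\to\infty}z^{-k}e_k\bigl(\alpha_i(z)\alpha_j(z):i<j\bigr)=h_{r-1}^k\,e_k(\beta_1,\dots,\beta_n).$$
Thus this symmetry has $H_\Lambda=f(h_{r-1}t)$. ∎

## 3. Extraction of roots

We continue to assume that $q$ has order $r\ge2$. Let $\mathcal G$ be the category of finite dimensional rational representations of $GL_n(\mathbb C)$. Let $\mathcal C$ be the corresponding category for the quantum $GL_n$ of Dipper and Donkin with parameter $q$. We use the following standard facts (see [3] and [4], especially sections 3.1 and 3.2 of the latter).

(a) The category $\mathcal C$ is abelian, rigid and braided, and its objects have finite length. The formal character identifies its Grothendieck ring with the ring of symmetric Laurent polynomials in $x_1,\dots,x_n$ over $\mathbb Z$. Taking duals inverts the variables.

(b) The natural module $U$ carries the standard Hecke symmetry $R_U$, which is a morphism in $\mathcal C$. Its spaces $\Lambda_k$ and $B_k$ have character $e_k$, while $\mathbb S_k$ has the complete symmetric function as its character. The weight spaces of $U^{\otimes k}$ are induced from 1-dimensional representations of parabolic subalgebras of $\mathcal H_k$.

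(c) The Frobenius twist is a monoidal functor $\operatorname{Fr}:\mathcal G\to\mathcal C$ which replaces each $x_i$ by $x_i^r$ in characters. Put $X\cdot Y=X\otimes\operatorname{Fr}Y$. By the tensor product theorem there is a finite family of simple objects $L_i$, $i\in I$, such that the objects $L_i\cdot Y$, with $Y$ simple in $\mathcal G$, list the simple objects of $\mathcal C$ without repetitions.

(d) The category $\mathcal C$ has enough projectives (cf. [1]). Indeed, the Steinberg module is injective over the Frobenius kernel. It is then injective in $\mathcal C$, since $\mathcal G$ is semisimple. By rigidity its dual is projective, and so is the tensor product of a projective with any object.

The operation $X\cdot Y$ makes $\mathcal C$ a right module category over $\mathcal G$. We will call module functors and their morphisms *$\mathcal G$-linear*; see [5, Ch. 7]. For example, every object $X$ of $\mathcal C$ gives a $\mathcal G$-linear functor $X\otimes-$. Every morphism of $\mathcal C$ gives a $\mathcal G$-linear transformation of such functors.

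Let $P_i$ be the projective cover of $L_i$.

**Lemma 3.1.** *For simple $Y$ the projective cover of $L_i\cdot Y$ is $P_i\cdot Y$. The functor $Y\mapsto P_j\cdot Y$ has an exact $\mathcal G$-linear right adjoint $Q_j:\mathcal C\to\mathcal G$ with a $\mathcal G$-linear counit $P_j\cdot Q_jX\to X$. We have $Q_j(L_j\cdot Y)\cong Y$ and $Q_j(L_i\cdot Y)=0$ for $i\neq j$. Consequently,*
$$\operatorname{ch}X=\sum_j\operatorname{ch}(L_j\cdot Q_jX). \tag{3.1}$$

*Proof.* The object $P_i\cdot Y$ is projective. For simple $Y,Y'$ the space
$$\operatorname{Hom}(P_i\cdot Y,\,L_j\cdot Y')\cong\operatorname{Hom}\bigl(P_i,\,L_j\cdot(Y'\otimes Y^*)\bigr)$$
has dimension 1 if $i=j$ and $Y\cong Y'$, and is zero otherwise. This proves the first assertion. The adjoint is
$$Q_jX=\bigoplus_{Y\text{ simple}}\operatorname{Hom}(P_j\cdot Y,X)\otimes Y.$$
The sum is finite, the functor is exact, and its values on simple objects are as stated. An adjoint of a module functor over a rigid category is a module functor, compatibly with the counit. Finally, both sides of (3.1) are additive on exact sequences, and they agree on simple objects. ∎

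Let $Z$ be a power of the determinant representation of $GL_n$, and put $P_i'=P_i\cdot Z$. By Lemma 3.1 every projective object has the form $\bigoplus_iP_i'\cdot Y_i$.

**Lemma 3.2.** *Let $D$ be projective, and write $D\otimes L_j\cong\bigoplus_iP_i'\cdot M_{ij}$ with $M_{ij}\in\mathcal G$. Then there is an isomorphism of $\mathcal G$-linear functors of $X$*
$$\bigoplus_{i,j}P_i'\cdot(M_{ij}\otimes Q_jX)\cong D\otimes X.$$

*Proof.* Lift the given isomorphism through the epimorphism $D\otimes P_j\to D\otimes L_j$ to a morphism $\bigoplus_iP_i'\cdot M_{ij}\to D\otimes P_j$. Together with the counits, these morphisms give a $\mathcal G$-linear transformation
$$\bigoplus_{i,j}P_i'\cdot(M_{ij}\otimes Q_jX)\longrightarrow\bigoplus_jD\otimes(P_j\cdot Q_jX)\longrightarrow D\otimes X.$$
It is invertible for $X=L_j$ by construction. By $\mathcal G$-linearity it is invertible for all simple $X$. Both functors are exact, so induction on the length of $X$ completes the proof. ∎

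Now let $s_1,\dots,s_n$ be positive real numbers whose elementary symmetric functions are rational. For $X\in\mathcal C$ put
$$d(X)=(\operatorname{ch}X)(s_1,\dots,s_n),\qquad d^*(X)=d(X^*).$$
For $Y\in\mathcal G$ put $d(Y)=d(\operatorname{Fr}Y)$ and $d^*(Y)=d(Y^*)$. The functions $d$ and $d^*$ are additive and multiplicative. Their values on nonzero objects are positive rational numbers.

**Lemma 3.3.** *One can choose $Z$ and a nonzero projective $D$ so that*

(i) *the representations $M_{ij}$ and $N_{ji}=Q_j(U\otimes P_i')$ are all polynomial,*

(ii) *$d(M_{ij})=c\,d^*(L_i)\,d(L_j)$ for a constant $c>0$.*

*Proof.* Choose $m>0$ such that all numbers $m_k=m\,d^*(L_k)$ are integers. Put $D_0=\bigoplus_kP_k^{\oplus m_k}$, and write $D_0\otimes L_j\cong\bigoplus_iP_i\cdot M^0_{ij}$. Let $Y\in\mathcal G$ be simple. Composition multiplicities depend only on characters, and so
$$\begin{aligned}[M^0_{ij}:Y]&=\dim\operatorname{Hom}(D_0\otimes L_j,\,L_i\cdot Y)=\sum_km_k\,[(L_i\otimes L_j^*)\cdot Y:L_k]\\&=\sum_km_k\,[Q_k(L_i\otimes L_j^*)^*:Y].\end{aligned}$$
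By (3.1),
$$d(M^0_{ij})=m\sum_kd^*(L_k)\,d^*\bigl(Q_k(L_i\otimes L_j^*)\bigr)=m\,d^*(L_i\otimes L_j^*)=m\,d^*(L_i)\,d(L_j).$$
Put $D=D_0\cdot(Z\otimes Z)$. Then $M_{ij}\cong Z\otimes M^0_{ij}$ and $N_{ji}\cong Q_j(U\otimes P_i)\otimes Z$. So (ii) holds for every $Z$, and (i) holds when $Z$ is a sufficiently high power of the determinant. ∎

**Theorem 3.4.** *Let $q$ have order $r\ge2$, and let $f=\prod_{i=1}^n(1+s_it)\in\mathbb Q[t]$, where $s_i>0$. If $\prod_{i=1}^n(1+s_i^rt)$ is $1$-realizable, then $f$ is $q$-realizable.*

*Proof.* After multiplying all $s_i$ by a positive integer, we may assume that $\prod(1+s_i^rt)$ is itself the series $H_\Lambda$ of an involutive symmetry. The functor of Lemma 1.2 then satisfies $\dim F(Y)=d(Y)$ for all polynomial $Y\in\mathcal G$. Choose $Z$ and $D$ as in Lemma 3.3.

**Step 1: a Hecke operator on $U\otimes D\otimes U$.** Put
$$U^{[k]}=U\otimes D\otimes U\otimes\dots\otimes D\otimes U,$$
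with $k$ copies of $U$. Use the braiding $D\otimes U\to U\otimes D$ to move all copies of $D$ to the right. This gives an isomorphism
$$U^{[k]}\cong U^{\otimes k}\otimes D^{\otimes(k-1)}. \tag{3.2}$$
Let $\widehat R$ be the endomorphism of $U^{[2]}$ corresponding to $R_U\otimes\operatorname{Id}$. Let $\widehat R_a$ denote its action on the $a$th and $(a+1)$st copies of $U$ in $U^{[k]}$ together with the copy of $D$ between them.

Under (3.2) the operator $\widehat R_a$ becomes $T_a\otimes\operatorname{Id}$. To see this, first move the intervening $D$ past the $(a+1)$st copy of $U$. Each copy of $D$ to the left then crosses the whole pair $U\otimes U$. These crossings commute with $R_U$ by naturality of the braiding.

**Step 2: passage to matrices.** Consider the $\mathcal G$-linear functors
$$\mathsf P:\mathcal G^I\to\mathcal C,\quad(Y_i)\mapsto\bigoplus_iP_i'\cdot Y_i,\qquad\qquad\mathsf Q:\mathcal C\to\mathcal G^I,\quad X\mapsto(Q_jX).$$
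A $\mathcal G$-linear endofunctor of $\mathcal G^I$ is the same as an $I\times I$ matrix of objects of $\mathcal G$. Composition of functors is matrix multiplication, and $\mathcal G$-linear transformations are matrices of morphisms. For $X\in\mathcal C$ the functor $\mathsf Q\circ(X\otimes-)\circ\mathsf P$ has the matrix
$$\langle X\rangle=\bigl(Q_j(X\otimes P_i')\bigr)_{j,i}.$$
In particular, $\langle U\rangle=N=(N_{ji})$.

Put $M=(M_{ij})$. Lemma 3.2 says that $D\otimes-\cong\mathsf P\circ M\circ\mathsf Q$. Substituting this for each copy of $D$, we get
$$\langle X_1\otimes D\otimes X_2\otimes\dots\otimes D\otimes X_k\rangle\cong\langle X_1\rangle M\langle X_2\rangle\cdots M\langle X_k\rangle. \tag{3.3}$$
By the interchange law for natural transformations, (3.3) is natural in $X_1,\dots,X_k$ and does not depend on the order of the substitutions.

Let $\rho$ be the endomorphism $\langle\widehat R\rangle$ of $NMN$. In $\langle U^{[k]}\rangle$ make the substitution for the $a$th copy of $D$ last. Naturality of (3.3) in the argument $U\otimes D\otimes U$ then shows that $\langle\widehat R_a\rangle$ acts on
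$$\langle U^{[k]}\rangle\cong NMN\cdots MN$$
as $\rho$ on the corresponding three factors and as the identity on the others.

**Step 3: passage to a vector space.** All entries of $M$ and $N$ are polynomial, so we can apply $F$ to them. By Lemma 3.3 the matrix of positive integers $\dim F(M_{ij})$ has rank 1. Such a matrix is the product of a column and a row of positive integers. We can therefore choose a column $\mathbf u$ and a row $\mathbf v$ of vector spaces, with isomorphisms
$$F(M_{ij})\cong\mathbf u_i\otimes\mathbf v_j.$$
Here $\dim\mathbf v_j=\kappa\,d(L_j)$ for a constant $\kappa$. Define
$$V=\mathbf v\,F(N)\,\mathbf u=\bigoplus_{i,j}\mathbf v_j\otimes F(N_{ji})\otimes\mathbf u_i.$$
Since $\mathbf u\mathbf v\cong F(M)$ and $F$ is monoidal, we have
$$V^{\otimes k}\cong\mathbf v\,F(NMN\cdots MN)\,\mathbf u\cong\mathbf v\,F\langle U^{[k]}\rangle\,\mathbf u.$$
Let $R$ be the operator on $V\otimes V$ given by $F(\rho)$. By Step 2, its action on the $a$th and $(a+1)$st factors of $V^{\otimes k}$ is induced by $\widehat R_a$.

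Fix $k\ge1$, and let $\mathcal C_k\subset\mathcal C$ consist of the subquotients of finite direct sums of copies of $U^{\otimes k}$. Subquotients of polynomial representations are polynomial. Hence the formula
$$\Phi(X)=\mathbf v\,F\langle X\otimes D^{\otimes(k-1)}\rangle\,\mathbf u$$
defines an exact linear functor on $\mathcal C_k$. By Step 1 there is an isomorphism $V^{\otimes k}\cong\Phi(U^{\otimes k})$ which takes the operator $R$ in positions $a,a+1$ to $\Phi(T_a)$. The cases $k=2,3$ show that $R$ is a Hecke symmetry with parameter $q$.

**Step 4: dimensions and sources.** Applying $d$ to $D\otimes L_j\cong\bigoplus_iP_i'\cdot M_{ij}$ gives $d(D)=\kappa\sum_id(P_i')\dim\mathbf u_i$. By (3.1),
$$\dim\Phi(X)=\kappa\sum_id\bigl(X\otimes D^{\otimes(k-1)}\otimes P_i'\bigr)\dim\mathbf u_i=d(X)\,d(D)^k.$$
An exact functor preserves kernels, images, sums and quotients. So $\Phi$ sends the spaces $\Lambda_k$, $B_k$, $\mathbb S_k$ of $R_U$ to those of $R$. By (b), the symmetry $R$ has
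$$H_\Lambda=H_B=f\bigl(d(D)t\bigr),\qquad H_{\mathbb S}=1/f\bigl(-d(D)t\bigr).$$
Lemma 1.1(i) replaces the rational number $d(D)$ by an integer.

Finally, $\mathcal C_k$ is the category of finite dimensional modules over a finite dimensional algebra $A$, the $q$-Schur algebra. Exactness gives $\Phi\cong\Phi(A)\otimes_A-$ with $\Phi(A)$ projective. Thus $\Phi$ is a direct summand of a finite multiple of the forgetful functor. It follows that $V^{\otimes k}$ is an $\mathcal H_k$-module summand of a multiple of $U^{\otimes k}$. The source condition now follows from (b). ∎

## 4. An open set of realizable polynomials

The next lemma is a rational form of the Hilbert–Kamke theorem [10]. Its proof follows Hilbert's use of sums of four squares [9]. It is essential that the number $m$ does not depend on the point represented.

**Lemma 4.1.** *For each $n\ge1$ there are an integer $m\ge1$ and a nonempty open set $\Omega\subset\mathbb R^n$ such that every rational point of $\Omega$ equals $(e_1(x),\dots,e_n(x))$ for some rational $x_1,\dots,x_m$ with $0<x_i<1$.*

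*Proof.* By Newton's formulas we may use the power sums $p_1,\dots,p_n$ instead. The interval $(0,1)$ may be replaced by any bounded interval. Indeed, for fixed $m$ an invertible rational affine substitution in the $x_i$ induces an invertible rational affine map on the power sums. The case $n=1$ is clear, and the assertion for $n$ implies it for all smaller values. So it suffices to pass from $n$ to $2n$.

There is a finite multiset $\Xi\subset\mathbb Q$ over which every polynomial of degree at most $2n$ has the same average as for the standard Gaussian distribution. To see this, note that the Gaussian moment vector is rational. It is an interior point of the convex hull of the curve $(\xi,\dots,\xi^{2n})$, because a nonzero nonnegative polynomial has positive Gaussian average. It is therefore a convex combination of finitely many rational points of the curve, and the weights can be chosen rational. Clearing their denominators gives $\Xi$.

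Write a positive rational number $y$ as $z_1^2+\dots+z_4^2$ with $z_i\in\mathbb Q$. For an integer $c$ consider the multiset of rational numbers
$$X(c,y)=\{\,c+\xi_1z_1+\dots+\xi_4z_4\mid\xi\in\Xi^4\,\}.$$
Let $\varphi$ be a polynomial of degree at most $2n$. Its average over $X(c,y)$ equals its average for the Gaussian distribution with mean $c$ and variance $y$, which is
$$\sum_{k=0}^n\frac{y^k}{2^kk!}\,\varphi^{(2k)}(c).$$

Let $m$ and $\Omega$ be given by the assertion for $n$. For each $c=1,\dots,2n-1$ take a rational point $\pi_c\in\Omega$, and represent its coordinates $\pi_{c,k}$ as the power sums of rational numbers $y_{c,1},\dots,y_{c,m}\in(0,1)$. Form the union of all the multisets $X(c,y_{c,i})$ and one further rational number $x_0\in(0,1)$. This union has a fixed cardinality and lies in a fixed bounded interval. The sum of $\varphi$ over it is
$$\varphi(x_0)+|\Xi|^4\sum_{c=1}^{2n-1}\Bigl(m\,\varphi(c)+\sum_{k=1}^n\frac{\pi_{c,k}}{2^kk!}\,\varphi^{(2k)}(c)\Bigr).$$

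For $\varphi=t,t^2,\dots,t^{2n}$ this formula defines a map $(0,1)\times\Omega^{2n-1}\to\mathbb R^{2n}$. Its first coordinate is $x_0$ plus a rational constant. For fixed $x_0$ the remaining coordinates are affine functions of the $\pi_{c,k}$. Their linear part is rational, and it is surjective by Vandermonde's determinant applied to the coefficients of the $\pi_{c,1}$. So the map is a submersion and has open image.

Over a rational point of the image, $x_0$ is rational. The possible values of $(\pi_c)$ form a nonempty open subset of a rational affine subspace. This subset contains a rational point, which gives the required representation. ∎

Let $\mathcal A_n\cong\mathbb R^n$ be the space of real polynomials of degree at most $n$ with constant term 1. Let $\mathcal A_n^+$ be the open subset of those having $n$ distinct negative roots.

**Proposition 4.2.** *For each $n\ge1$ and each root of unity $q$ there is a nonempty open subset of $\mathcal A_n^+$ whose rational points are all $q$-realizable.*

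*Proof.* Suppose first that $q=1$. Take $m$ and $\Omega$ from Lemma 4.1, and let $\zeta$ be a root of unity of order $r=m+1$. For a polynomial $g$ of degree at most $m$ put
$$g(t)\,(1+t+\dots+t^{r-1})^{n+1}=\sum_kh_kt^k,\qquad\Psi(g)=\sum_kh_{kr+r-1}\,t^k.$$
We can write
$$\frac{g(t)}{(1-t)^{n+1}}=u(t)+\sum_{k\ge0}\pi(k)\,t^k,$$
where $u$ and $\pi$ are polynomials with $\deg u<r-1$ and $\deg\pi\le n$. Multiplying by $(1-t^r)^{n+1}$, we find
$$\Psi(g)=(1-t)^{n+1}\sum_{k\ge0}\pi(kr+r-1)\,t^k.$$
The correspondence between $\pi$ and the class of $g$ modulo $(1-t)^{n+1}$ is a linear bijection. So is the substitution $\pi(k)\mapsto\pi(kr+r-1)$. Hence the last formula defines a linear isomorphism, again denoted by $\Psi$, from $\mathbb R[t]/(1-t)^{n+1}$ onto the polynomials of degree at most $n$. It is defined over $\mathbb Q$.

Let $c$ be a rational point of $\Omega$, and choose $x$ with $c_j=e_j(x)$ as in Lemma 4.1. Put $a_i=x_i/(1-x_i)$ and $g=\prod_i(1+a_it)$. Then
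$$g/g(1)=\prod_i\bigl(1+x_i(t-1)\bigr)\equiv1+\sum_{j=1}^nc_j(t-1)^j\pmod{(1-t)^{n+1}}.$$
Let $w$ be a common denominator of the $a_i$. Using the parameter $\zeta$, form the Hecke sum of the symmetries $R=\zeta$ on the spaces $\mathbb C^{wa_i}$ and of $n+1$ copies of $R=-1$ on $\mathbb C^w$. By (1.2) it has $H_B=\sum h_k(wt)^k$, and $h_{r-1}>0$. Proposition 2.3 shows that $\Psi(g)$, divided by its constant term, is $1$-realizable.

The polynomials $\lambda\,\Psi\bigl(1+\sum_jc_j(t-1)^j\bigr)$ with $\lambda>0$ and $c\in\Omega$ form an open cone. We have just seen that this cone meets $\mathcal A_n$. At a rational point of the intersection both $\lambda$ and $c$ are rational, so the point is $1$-realizable. Choose such a point of degree $n$ with nonzero discriminant. Its roots are negative, so it lies in $\mathcal A_n^+$. A small neighbourhood of it has the required property.

Now let $q$ have order $r'\ge2$. The map
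$$\prod(1+s_it)\mapsto\prod(1+s_i^{r'}t)$$
is a homeomorphism of $\mathcal A_n^+$ which sends rational points to rational points. By Theorem 3.4 we may take the inverse image of the open set found for $q=1$. ∎

## 5. Totally positive functions are Hilbert series

Contraction depends linearly on each factor of $H_B$. Proposition 4.2 provides a factor whose coefficients can be varied freely in a small open set. We use this factor to turn an approximate realization into an exact one.

**Theorem 5.1.** *For each $n$ there is a constant $C_n>1$ with the following property. Let $q$ be a root of unity of order $r\ge1$, and let $f=\prod_{i=1}^n(1+s_it)\in\mathbb Q[t]$, where $s_i>0$. If $(s_i/s_{i+1})^r\ge C_n$ for all $i<n$, then $f$ is $q$-realizable.*

*Proof.* The case $n=1$ is clear. By Theorem 3.4 it suffices to treat $q=1$. Let $\zeta$ have order $l=n+1$. Let $\Omega\subset\mathcal A_n^+$ be the open set given by Proposition 4.2 for $\zeta$, and fix $g_0\in\Omega$. For $g\in\mathcal A_n$ and positive real numbers $b_1,\dots,b_n$ put
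$$h(t)=g(b_nt)\prod_{j=1}^n(1+b_jt)^l=\sum_kh_kt^k,\qquad f_{g,b}=\sum_kh_{kl}\,t^k.$$
Since $\deg h<l(n+1)$, we have $f_{g,b}\in\mathcal A_n$. If $g\in\Omega$ and both $g$ and $b$ are rational, then $h$ is $\zeta$-realizable. In that case $f_{g,b}$ is $1$-realizable by Lemma 2.2.

We first solve $f_{g_0,b}=f$ in positive real numbers. Put $\rho_j=b_{j+1}/b_j$ for $j<n$. In every monomial $b^a$ of $h_{kl}$ we have $a_1+\dots+a_j\le l\min(j,k)$ for $j<n$. Equality holds for all these $j$ only for the monomial $(b_1\cdots b_k)^l$, whose coefficient is positive. Hence
$$h_{kl}=(b_1\cdots b_k)^l\,\varphi_k(\rho),$$
where $\varphi_k$ is a polynomial with $\varphi_k(0)>0$. It follows that
$$\left(\frac{h_{(k-1)l}\,h_{(k+1)l}}{h_{kl}^2}\right)^{1/l}=\rho_k\left(\frac{\varphi_{k-1}\,\varphi_{k+1}}{\varphi_k^2}\right)^{1/l},\qquad 1\le k<n.$$
The right hand sides define a local diffeomorphism of $\mathbb R^{n-1}$ at $0$ which preserves the sign of every coordinate. Also, a polynomial $1+\sum c_kt^k$ with positive coefficients is determined by $c_1$ and the ratios $c_{k-1}c_{k+1}/c_k^2$. We can give $h_l$ any positive value by scaling $b$. So there is $\varepsilon>0$, depending only on $n$ and $g_0$, such that $f=\sum c_kt^k$ equals some $f_{g_0,b}$ whenever
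$$c_{k-1}c_{k+1}/c_k^2<\varepsilon\qquad(1\le k<n).$$
For our polynomial $s_1\cdots s_k\le c_k\le2^ns_1\cdots s_k$. These inequalities therefore hold if $C_n>\max(1,4^n/\varepsilon)$.

Next fix any positive $b$. The map $g\mapsto f_{g,b}$ is affine, and its linear part has the matrix
$$\bigl(b_n^i\,e_{kl-i}(a)\bigr)_{1\le k,i\le n},$$
where $a$ is the list containing each $b_j$ exactly $l$ times. Reverse the order of the rows and of the columns. The dual Jacobi–Trudi formula [14, I.3] identifies $\det(e_{kl-i})$ with the Schur function whose diagram has columns of lengths
$$(l-1)n,\ (l-1)(n-1),\ \dots,\ l-1.$$
This function is positive at $a$, since $a$ consists of $ln$ positive numbers.

Thus for every positive $b$ there is a unique $g_b\in\mathcal A_n$ with $f_{g_b,b}=f$. It depends continuously on $b$, and it is rational when $b$ is rational. At the real solution found above $g_b=g_0$. For a sufficiently close rational $b$ we therefore have $g_b\in\Omega$, and $f$ is $1$-realizable. ∎

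**Theorem 5.2.** *Let $f_0,f_1\in\mathbb Q[t]$ have constant term 1 and only negative real roots. For every root of unity $q$ of sufficiently large order there exist an integer $w>0$ and a Hecke symmetry with parameter $q$, satisfying the 1-dimensional source condition, such that*
$$H_\Lambda(t)=\frac{f_0(wt)}{f_1(-wt)},\qquad H_{\mathbb S}(t)=\frac{f_1(wt)}{f_0(-wt)}.$$

*Proof.* Factor $f_0$ and $f_1$ into irreducible polynomials over $\mathbb Q$ with constant term 1. Each factor has the form $\prod(1+s_it)$ with $s_1>\dots>s_n>0$. If the order $r$ of $q$ is large enough, all these factors satisfy the hypothesis of Theorem 5.1. Then $f_0$ and $f_1$ are realized by symmetries $R_0$ and $R_1$, and we may use the same $w$ for both. We may also assume that $r>2$. By Lemma 1.1 the Hecke sum of $R_0$ and $q-1-R_1$ has the required properties. ∎

**Corollary 5.3.** *For a power series $H\in\mathbb Q[[t]]$ the following conditions are equivalent:*

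(i) *for some integer $w>0$ the series $H(wt)$ is the Hilbert series of $\Lambda(V,R)$, where $R$ is a complex Hecke symmetry satisfying the 1-dimensional source condition,*

(ii) *$H$ is a totally positive rational function.*

*The same is true with $\mathbb S(V,R)$ in place of $\Lambda(V,R)$.*

*Proof.* Skryabin's theorem [17, Th. 3.8] states that the source condition forces $H_\Lambda=f_0(t)/f_1(-t)$ and $H_{\mathbb S}=f_1(t)/f_0(-t)$, where $f_0,f_1$ are integer polynomials with constant term 1 and negative real roots. This gives (i)$\Rightarrow$(ii). The converse is Theorem 5.2. ∎

**Corollary 5.4.** *Let $K$ be a totally real number field. There is an involutive symmetry for which $H_\Lambda$ is an irreducible polynomial with $\mathbb Q[t]/(H_\Lambda)\cong K$.*

*Proof.* Choose a totally positive generator $\alpha$ of $K$, with conjugates $\alpha_1>\dots>\alpha_n$. Every power $\alpha^k$ with $k\ge1$ has $n$ distinct conjugates, and so it generates $K$. For large $k$ Theorem 5.1 applies to $\prod(1+\alpha_i^kt)$ with $q=1$. Rescaling does not change the field. ∎

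**Remark.** The source condition implies that $\mathbb S(V,R)$ and $\Lambda(V,R)$ are Koszul [16, Th. 3.1]. So all the series in Theorem 5.2 are realized by Koszul algebras.
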